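# A short proof of superlinear convergence of Newton's method for maps into vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weigl and Schiela proved that Newton's method for a map from a Banach manifold into a vector bundle converges locally and superlinearly. Their theorem has an a priori form, for Newton-differentiable maps, and an affine covariant form. We prove both in about a page, by showing that the Newton map has derivative zero at the solution. The proof uses no vector transport and no uniform estimates for inverse retractions. It also gives the exact asymptotic contraction factor.

## 1. Known results and what is new

In linear spaces, superlinear convergence for semismooth or Newton-differentiable maps is classical [3, 4, 5].

For smooth problems on finite-dimensional manifolds, Newton's method with a retraction was analysed by Adler et al. [6]. Absil, Mahony and Sepulchre prove quadratic convergence in coordinates, and also by differentiating the Newton map [7, Theorem 6.3.2 and §6.3.1]. For cost functions, Manton [8] treats the method as a perturbed Euclidean iteration, and Sprecher [9] gives a short direct proof. Superlinear convergence under weaker smoothness is proved for vector fields in [10, 11, 12], using Riemannian parallel transport.

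These results do not cover nonsmooth maps from Banach manifolds into general vector bundles. That theorem is due to Weigl and Schiela [1, Propositions 5.10 and 5.11], who apply it in [2]. Theirs is the only proof I know at this generality.

**The contribution of this note is a simpler proof of the full theorem.** It replaces the three ingredients of the original proof as follows.

| Ingredient in [1] | Replacement |
|---|---|
| Geometric Newton differentiability, proved by a six-term expansion involving a vector transport, its derivative and inverse retractions (Proposition 5.9) | The two-term identity (7) |
| Uniform estimates for the family of inverse retractions (Propositions 5.7 and 5.8) | The mean value inequality for the retraction itself |
| Comparison of distance and chart norm for all nearby pairs of points (Lemma 5.4 and Proposition 5.5) | The distance to the solution only |

The tools are classical. Working in one chart and treating the geometry as a perturbation follows [7, 8]. Identity (7) is the linear-space argument of [4, 5] with one extra term. The distance estimate is the usual first-exit argument (compare [13, VII §6]).

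No result from these sources or from [1] is assumed. We use only calculus in Banach spaces, and the implicit function theorem serves only to define the quantity $\theta$ in the statement.

## 2. The theorem

Let $\mathcal X$ be a connected Hausdorff $C^1$ Banach manifold and $p:\mathcal E\to\mathcal Y$ a $C^1$ Banach vector bundle with fibres $E_y$. Let $F:\mathcal X\to\mathcal E$ be a map, put $y(x)=p(F(x))$, and suppose $F(x_*)=0\in E_{y(x_*)}$. For each $x$, a bounded linear map $F'(x):T_x\mathcal X\to T_{F(x)}\mathcal E$ is given.

Fix a chart in which $x_*=0$, and identify nearby points and their tangent vectors with their coordinates. Limits are taken as $x\to0$ unless stated otherwise. We write $a\sim b$ for $a=(1+o(1))b$, allowing both sides to vanish.

**Distance.** The tangent spaces carry a continuous family of Banach norms $\|\cdot\|_x$. We give the model space the norm $|\cdot|=\|\cdot\|_{x_*}$. The only part of the definition of continuity [1, Definition 5.2] that we need is

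$$
\|v\|_x\sim|v|\quad\text{uniformly in }v. \tag{1}
$$

The distance $d$ is the infimum of the lengths $L(\gamma)=\int\|\dot\gamma\|_{\gamma}\,dt$ of piecewise $C^1$ curves joining two points.

**Newton's method.** Let $R:T\mathcal X\to\mathcal X$ be a $C^1$ retraction. In the chart, it is a $C^1$ map near $(0,0)$ with

$$
R(x,0)=x,\qquad \partial_vR(x,0)=I.
$$

Let $Q_e:T_e\mathcal E\to E_{p(e)}$ be a linear connection map. Assume that $A(x)=Q_{F(x)}F'(x)$ is invertible for $x\ne x_*$ near $x_*$. The Newton direction and the Newton map are

$$
\nu(x)=-A(x)^{-1}F(x),\qquad N(x)=R(x,\nu(x)),\qquad N(x_*)=x_*.
$$

**The affine covariant quantity.** Let $w(x)=R_x^{-1}(x_*)$ be the step that would reach the solution exactly. It is the local solution of $R(x,w)=0$ given by the implicit function theorem. We use only that $R(x,w(x))=0$ and $w(x)\to0$. For $x\ne0$ we have $w(x)\ne0$, and we set

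$$
\theta(x)=\frac{\|\nu(x)-w(x)\|_x}{\|w(x)\|_x}.
$$

This is the quantity $\theta_{x_*}(x)$ of [1]. There the vector in the numerator is written as $A^{-1}[-Aw-F(x)+VF(x_*)]$ with a linear transport $V$. It equals $\nu-w$ because $F(x_*)=0$.

**Newton differentiability.** Fix a bundle chart in which $y(x_*)=0$, and write $|\cdot|$ for its model norms too. In this chart the connection has the form

$$
Q_{(y,e)}(\eta,\zeta)=\zeta-B(y,e)\eta,
$$

with $B$ linear in $e$. If $F$ is continuous at $x_*$, then near $0$ we can write

$$
F(x)=(y(x),f(x)),\qquad F'(x)h=(G(x)h,H(x)h).
$$

As in [1], $F$ is *Newton-differentiable* at $x_*$ if $F$ is locally Lipschitz, $F'$ is locally bounded, and

$$
G(x)x-y(x)=o(|x|),\qquad H(x)x-f(x)=o(|x|). \tag{2}
$$

In case (A) below, the connection and the fibre norms $\|\cdot\|_y$ are understood to be locally bounded. By homogeneity in $e$, this gives

$$
\|B(y,e)\|\le C|e|,\qquad \|e\|_y\le C|e|\qquad\text{for }y\text{ near }0. \tag{3}
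$$

Continuous connections and continuous norms satisfy (3). Both bounds are used tacitly in the proof of [1, Proposition 5.9], and Section 4 shows that the theorem is false if either is dropped.

> **Theorem.** Suppose that one of the following holds.
>
> **(A)** $F$ is Newton-differentiable at $x_*$, and $\|A(x)^{-1}\|_{E_{y(x)}\to T_x\mathcal X}\le\beta$ for all $x\ne x_*$ near $x_*$.
>
> **(B)** $\theta(x)\to0$ as $x\to x_*$.
>
> Then, for every $x_0$ sufficiently close to $x_*$, the iterates $x_{k+1}=N(x_k)$ are well defined and converge superlinearly to $x_*$. More precisely,
> $$
> d(N(x),x_*)\sim\theta(x)\,d(x,x_*)\qquad\text{and}\qquad\theta(x)\to0. \tag{4}
> $$

Case (A) is [1, Proposition 5.11]. Case (B) is [1, Proposition 5.10], and it assumes no regularity of $F$.

## 3. Proof

We show that $N(x)=o(|x|)$ in each case and then pass to the distance $d$.

The derivative of $v\mapsto R(x,v)-v$ tends to zero as $(x,v)\to0$. The mean value inequality therefore gives

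$$
R(x,v)-R(x,u)=v-u+o(|v-u|)\qquad\text{as }(x,u,v)\to0. \tag{5}
$$

In particular,

$$
R(x,v)=x+v+o(|v|). \tag{6}
$$

**Case (A).** In coordinates, the Newton equation reads $A(x)\nu=-f(x)$, where $A(x)=H(x)-B(y(x),f(x))G(x)$. Hence

$$
A(x)(x+\nu)=\big[H(x)x-f(x)\big]-B(y(x),f(x))\,G(x)x. \tag{7}
$$

The bracket is $o(|x|)$ by (2). So is the last term, because $G$ is bounded and $\|B(y(x),f(x))\|\le C|f(x)|\to0$. By (1) and (3), the operator $A(x)^{-1}$ has norm at most $2\beta C$ in coordinates for small $x$. Thus

$$
\nu=-x+o(|x|). \tag{8}
$$

Now (6) gives $N(x)=x+\nu+o(|\nu|)=o(|x|)$.

**Case (B), and the exact rate.** In both cases $\nu\to0$. Under (A) this follows from (8). Under (B) it follows from $|\nu-w|\sim\theta|w|$ and $w\to0$.

Apply (5) with $u=w$, first for $v=\nu$ and then for $v=0$. Since $R(x,w)=0$, we obtain

$$
|N(x)|\sim|\nu-w|,\qquad |x|\sim|w|.
$$

Dividing and using (1) gives

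$$
|N(x)|\sim\theta(x)\,|x|. \tag{9}
$$

So (B) implies $N(x)=o(|x|)$, and (A) implies $\theta\to0$.

**Convergence.** In either case, $|N(x)|\le|x|/2$ on a small ball about $0$. Iterates starting in this ball are well defined, stay in it, and converge to $0$.

**Passing to the distance.** It remains to show that $d(x,0)\sim|x|$, which turns (9) into (4). Given $\varepsilon\in(0,1)$, use (1) to choose a closed ball $\{|z|\le r\}$ in the chart on which

$$
(1-\varepsilon)|v|\le\|v\|_z\le(1+\varepsilon)|v|.
$$

For $|x|\le r$, the straight segment gives $d(x,0)\le(1+\varepsilon)|x|$.

Conversely, let $0<s\le r$. Suppose that a piecewise $C^1$ curve $\gamma$ with $\gamma(0)=0$ first leaves the open ball $\{|z|<s\}$ at time $T$. Its coordinate length on $[0,T)$ is at most $L(\gamma)/(1-\varepsilon)<\infty$. By completeness, $\gamma(t)$ converges in the closed ball as $t\uparrow T$. Since $\mathcal X$ is Hausdorff, the limit is $\gamma(T)$. Thus $|\gamma(T)|=s$, and $L(\gamma)\ge(1-\varepsilon)s$.

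Taking $s=|x|$ gives $d(x,0)\ge(1-\varepsilon)|x|$. The same bound shows that each coordinate ball about $0$ contains a $d$-ball, so "sufficiently close" has the same meaning in both senses. ∎

**Remark.** Case (A) used neither the first condition in (2), nor boundedness of $H$, nor Lipschitz continuity of $F$. Continuity of $F$ at $x_*$, boundedness of $G$ and the second condition in (2) can therefore replace Newton differentiability.

## 4. Why the statement has this form

In these examples $\mathcal X=\mathcal Y=\mathbb R$, $\mathcal E=\mathbb R\times\mathbb R$, $R(x,v)=x+v$ and $x_*=0$. Norms and derivatives are the usual ones unless specified.

**The factor $1+o(1)$ in (4) is necessary.** Proposition 5.10 of [1] displays the bound $d(x_{k+1},x_*)\le\theta(x_k)d(x_k,x_*)$. Its proof gives this bound with an extra factor $(1+\varepsilon)/(1-\varepsilon)$, and (4) implies that version.

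Without the factor, the bound is false. Take $B=0$, $F(x)=(x,x+x^2)$ and $\|v\|_x=\exp(-x)|v|$. For $x>0$,

$$
N(x)=\frac{x^2}{1+2x}=\theta(x)\,x,\qquad 0<\theta(x)<1.
$$

The function $d(x,0)=1-\exp(-x)$ is strictly concave on $[0,\infty)$ and vanishes at $0$. Hence $d(N(x),0)>\theta(x)d(x,0)$ for every $x>0$.

**The bound on the connection cannot be dropped.** Take $F(x)=(x,x)$, with $B(y,e)\eta=-e\eta/y$ for $y\ne0$ and $B(0,e)=0$. Then $A(0)=1$ and $A(x)=2$ for $x\neq0$. So $N(x)=x/2$, and convergence is only linear.

**The bound on the fibre norms cannot be dropped.** Take $B=0$ and $F(x)=(x,x^2)$, with Newton derivative $F'(x)=(1,2x)$ for $x\ne0$ and $F'(0)=(1,1)$. Put $\|e\|_y=|e|/|y|$ for $y\ne0$ and $\|e\|_0=|e|$. Then $\|A(x)^{-1}\|\le1$ everywhere, but again $N(x)=x/2$.

## 5. The two computable tests

Two further results of [1] justify the tests used in its algorithm. They are not needed for the theorem, but they have equally direct proofs.

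**The convergence monitor** [1, Lemma 5.12]. Assume (A). Let $V(y,z):E_z\to E_y$ be a linear transport that is locally bounded in the bundle chart. Then

$$
\frac{\big\|A(x)^{-1}\,V\big(y(x),y(N(x))\big)\,F(N(x))\big\|_x}{\|\nu(x)\|_x}\longrightarrow0.
$$

*Proof.* Since $f$ is Lipschitz and $f(0)=0$, the numerator is $O(|N(x)|)=o(|x|)$. The denominator is asymptotic to $|x|$ by (1) and (8). ∎

**The damping test** [1, Proposition 6.3]. Fix any $x$ with $F(x)\ne0$. Suppose that $F$ is Fréchet differentiable at $x$ with derivative $F'(x)$, and that $A(x)$ has a bounded inverse. Let $W:\mathcal E\to E_{y(x)}$ be a back-transport consistent with $Q$, so that $W(F(x))=F(x)$ and $W'(F(x))=Q_{F(x)}$. Put $\nu=\nu(x)$ and $g(\alpha)=W(F(R(x,\alpha\nu)))$. Then

$$
\frac{\big\|A(x)^{-1}\big[g(\alpha)-(1-\alpha)F(x)\big]\big\|_x}{\|\alpha\nu\|_x}\longrightarrow0\qquad\text{as }\alpha\downarrow0.
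$$

*Proof.* We have $g(0)=F(x)$, and the chain rule gives $g'(0)=A(x)\nu=-F(x)$. The bracket is therefore $o(\alpha)$. ∎

The damping loop of [1] accepts $\alpha$ when this quotient is at most a fixed positive threshold. Each rejection multiplies $\alpha$ by at most a fixed factor less than $1$, so the loop terminates. The strict differentiability assumed in [1] is not needed for this conclusion.
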